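# A short proof of the existence of normalized solutions of mass-supercritical NLS equations with periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ikoma and Ji recently proved that $-\Delta u+Vu+\lambda u=\chi_\Omega f(u)$ has positive solutions of prescribed mass when $V$ is periodic and $f$ is mass-supercritical. We give short proofs of all three of their main theorems, using neither the monotonicity trick, nor Morse indices, nor pointwise blow-up analysis. For small mass, the sharp Gagliardo–Nirenberg inequality confines a gradient flow to a thin shell. For arbitrary mass, we show directly that the well below the mountain pass level is bounded. Several of their hypotheses turn out to be unnecessary.

## 1. Introduction

Let $N\ge1$ and let $V\in C(\mathbb R^N)$ be $1$-periodic in each variable. Let $\Omega$ be either $\mathbb R^N$ or a nonempty bounded open set with smooth boundary. Given $\mu>0$, we seek $(u,\lambda)\in H^1(\mathbb R^N)\times\mathbb R$ with
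$$
-\Delta u+Vu+\lambda u=\chi_\Omega f(u),\qquad u>0\ \text{ in }\mathbb R^N,\qquad \int u^2=\mu. \tag{P}
$$
Integrals without a domain are over $\mathbb R^N$. Put $L=-\Delta+V$, $\sigma_0=\inf\sigma(L)$, $2^*=2N/(N-2)_+$, $F(t)=\int_0^tf$, and
$$
Q(u)=\int(|\nabla u|^2+Vu^2),\qquad E(u)=\tfrac12Q(u)-\int_\Omega F(u),\qquad S_\mu=\{u\in H^1:\|u\|_2^2=\mu\}.
$$
We use the following hypotheses, numbered as in [HIJ].

- **(A1)** $f\in C([0,\infty))$ and $f(t)/t\to0$ as $t\to0^+$.
- **(A3)** $f(t)/t^{p-1}\to a_0>0$ as $t\to\infty$, where $2+4/N<p<2^*$.
- **(A4)** $f\in C^1([0,\infty))$ and $\liminf_{t\to\infty}f'(t)/t^{p-2}\ge a_0(p-1)$.
- **(A5)** $|F(t)|\le Ct^{q_3}$ on $[0,1]$, where $2+4/N<q_3<2^*$.
- **(A6)** $f(t)/t^{q_4-1}\to0$ as $t\to\infty$, where $2<q_4<2^*$.
- **(A7)** $F(\theta t)>\theta^2F(t)$ for $t>0$ and $\theta>1$.
- **(A8)** $F(t)\ge C_1t^{q_5}-C_2t^{q_6}$ for $t\ge0$, where $C_1,C_2>0$ and $2<q_5<2+4/N<q_6<2^*$.

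**Theorem A (small mass).** *Assume (A1) and (A3), with $\Omega$ bounded or $\Omega=\mathbb R^N$. For every sufficiently small $\mu>0$, (P) has a solution with $\lambda_\mu>-\sigma_0$ and $E(u_\mu)>\sigma_0\mu/2$. Moreover $\lambda_\mu\to\infty$ and $E(u_\mu)\to\infty$ as $\mu\to0$. If $\Omega$ is bounded, this holds for every $V\in L^\infty(\mathbb R^N)$.*

**Theorem B (every mass).** *Let $N\le4$, let $\Omega$ be bounded, and assume (A1) and (A3)–(A5). For every $\mu>0$, (P) has a solution with $\lambda>-\sigma_0$.*

**Theorem C (local minimizers).** *Let $\Omega=\mathbb R^N$ and assume (A1) and (A6)–(A8). For every sufficiently small $\mu>0$, the infimum $m_\mu$ of $E$ on $\mathcal A_\mu=\{u\in S_\mu:Q(u)-\sigma_0\mu<8\}$ is attained at a solution of (P). Moreover $m_\mu<\sigma_0\mu/2$, and $m_\mu\to0$ as $\mu\to0$.*

### Previous results

The autonomous mass-supercritical problem goes back to Jeanjean [J]. Concentrating solutions for potentials with a nondegenerate critical point were constructed in [AW, PPVV].

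For general periodic potentials, the best known results are Theorems 1.1, 1.3 and 1.4 of He, Ikoma and Ji [HIJ], and I know of no other proof of them. Their method comes from [BCJS1, BCJS2] and is also used for radial potentials in [CJ]. It solves almost every member of a family of perturbed problems, with a bound on the Morse index, and removes the perturbation by blow-up analysis. In [HIJ] this requires the theorems of Gidas–Spruck and Kwong, two Liouville theorems for nonlinearities supported in a half-space, Green function estimates, and a Moser iteration.

### What is new

Our proofs use none of these tools.

- Theorem A gives Theorems 1.1, 1.4(ii), 1.4(iii) and B.1 of [HIJ] by a single argument. It drops (A4) and their Hölder condition (A2) on $f'$. It also drops their additional conditions (A9) or (A10) on $f$ when $\Omega=\mathbb R^N$, and their spectral condition (A11) for nonperiodic $V$.
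- Theorem B is their Theorem 1.3 without (A2). The main new idea is Proposition 4, an elementary a priori bound that yields a bounded Palais–Smale sequence for $E$ itself.
- Theorem C is their Theorem 1.4(i). Its proof is a shortened form of the classical argument, and I claim no new idea there.

Sections 3, 4 and 5 are independent of one another.

## 2. Preliminaries

Replacing $V$ by $V-\sigma_0$, we assume **$\sigma_0=0$**. Then $Q\ge0$, and for $\lambda>0$ the form $Q+\lambda\|\cdot\|_2^2$ is equivalent to the square of the $H^1$ norm $\|\cdot\|$. We pass to subsequences without comment.

For $2<s<2^*$ put $\beta_s=N(s-2)/2<s$. Write $\beta=\beta_p$, so that $2<\beta<p$. We use the following standard facts.

1. *Gagliardo–Nirenberg:* $\|u\|_s^s\le K_s\|\nabla u\|_2^{\beta_s}\|u\|_2^{s-\beta_s}$, where $K_s$ denotes the best constant.
2. *Lions' lemma* [Li]: if a bounded sequence in $H^1$ does not tend to $0$ in $L^s$, then a subsequence has integer translates with a nonzero weak limit.
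3. *Regularity and the maximum principle* [GT]: if $u\in H^1$ and $|\Delta u|\le C(|u|+|u|^{s-1})$, then $u\in W^{2,r}_{\rm loc}$ for all $r<\infty$. If also $u\ge0$ and $u\not\equiv0$, then $u>0$.
4. *Brezis–Lieb* [BL]: if $|f(t)|\le C(|t|+|t|^{s-1})$ and $u_n\rightharpoonup u$ in $H^1$, then $\int [F(u_n)-F(u_n-u)]\to\int F(u)$.
5. *Periodic ground state* [Ea]: $L\psi=0$ has a positive periodic solution $\psi\in C^1$.

As in [HIJ], integration by parts and Gagliardo–Nirenberg applied to $u/\psi$ give
$$
\langle Lu,w\rangle=\int\psi^2\,\nabla\frac u\psi\cdot\nabla\frac w\psi,\qquad \|u\|_s^s\le C\,Q(u)^{\beta_s/2}\|u\|_2^{s-\beta_s}. \tag{1}
$$

For $J\in C^1(H^1)$ and $u\in S_\mu$, let $|dJ(u)|$ be the norm of $J'(u)$ on the tangent space $\{h:\int uh=0\}$. We call $\ell=-J'(u)u/\mu$ the *multiplier* of $u$. On bounded sets, $\|J'(u)+\ell u\|_{H^{-1}}\le C|dJ(u)|$.

The only critical point theory we need is the following form of the localized mountain pass principle of Ghoussoub and Preiss [GP].

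**Lemma 1.** *Let $O$ be open in $S_\mu$, with $J\ge a$ on $\partial O$. Let $\gamma$ be a path in $S_\mu$ from a point of $O$ to a point outside $O$. Suppose that $J<a$ at both endpoints and $J\le a+\kappa$ on $\gamma$. Then for all $b,T>0$ there is a $1$-Lipschitz curve $z:[0,T]\to S_\mu$ that starts on $\gamma$, ends on $\partial O$, and satisfies*
$$
a\le J(z(t))\le a+\kappa,\qquad \int_0^T\big(|dJ(z(t))|-b\big)_+\,dt\le\kappa .
$$
*In particular, $|dJ|\le b+\kappa/T$ at some point of $z$.*

*Proof.* Near each $u_0\in S_\mu$ there is a Lipschitz tangent field $Y$ with
$$
\|Y\|\le1,\qquad J'(u)Y(u)\le-(|dJ(u)|-b)_+ .
$$
Indeed, take $Y=0$ if $|dJ(u_0)|<b$. Otherwise, project the unit direction of steepest descent at $u_0$ orthogonally onto the nearby tangent spaces. A partition of unity gives a locally Lipschitz field with the same two properties on all of $S_\mu$.

Its flow is global and does not increase $J$, so the endpoints of $\gamma$ never reach $\partial O$. Hence at time $T$ the deformed path still meets $\partial O$. Let $z$ be a trajectory ending at such a point. ∎

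## 3. Small mass: proof of Theorem A

Set $f(t)=0$ for $t<0$, and translate so that $0\in\Omega$.

### Rescaling

For $\varepsilon>0$ put $h=(a_0\varepsilon^2)^{-1/(p-2)}$ and $u(x)=h\,v(x/\varepsilon)$, where $v\in S_1$. Then
$$
\mu:=\|u\|_2^2=h^2\varepsilon^N,\qquad E(u)=\mu\varepsilon^{-2}J_\varepsilon(v),
$$
where
$$
J_\varepsilon(v)=\tfrac12\|\nabla v\|_2^2-\int\!\!\int_0^{v(x)}g_\varepsilon(x,t)\,dt\,dx,\qquad
g_\varepsilon(x,t)=\varepsilon^2\Big(\chi_\Omega(\varepsilon x)\frac{f(ht)}h-V(\varepsilon x)t\Big).
$$
Since $2+4/N<p<2^*$, the mass $\mu$ is a constant times a positive power of $\varepsilon$, and $\mu\varepsilon^{-2}\to\infty$ as $\varepsilon\to0$. A multiplier $\ell$ for $v$ corresponds to $\lambda=\ell\varepsilon^{-2}$.

It therefore suffices to find, for every small $\varepsilon$, a positive critical point of $J_\varepsilon$ on $S_1$ whose energy and multiplier exceed fixed positive constants.

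By (A1) and (A3), for every $\eta>0$,
$$
|g_\varepsilon(x,t)-\chi_{\Omega/\varepsilon}(x)\,t_+^{p-1}|\le\eta|t|^{p-1}+C_\eta\varepsilon^2|t|. \tag{2}
$$
Thus, uniformly on bounded sets as $\varepsilon\to0$,
$$
J_\varepsilon(v)=\frac12\|\nabla v\|_2^2-\frac1p\int_{\Omega/\varepsilon}v_+^p+o(1). \tag{3}
$$

The function $k(t)=t^2/2-K_pt^\beta/p$ has a unique maximum point $R>0$. We record its value and define two positive constants:
$$
R^{\beta-2}=\frac p{\beta K_p},\qquad c_0=k(R)=\Big(\frac12-\frac1\beta\Big)R^2,\qquad \ell_0=\Big(\frac p\beta-1\Big)R^2 .
$$
From now on $\varepsilon$ is so small that $|g_\varepsilon(x,t)|\le\frac{\ell_0}4|t|+2|t|^{p-1}$.

### Almost critical points near $\|\nabla v\|_2=R$

**Lemma 2.** *There is $\rho=\rho(N,p)>0$ with the following property. Suppose that $v_n\rightharpoonup v$ in $H^1$ and $-\Delta v_n+\ell v_n-g_n\to0$ in $H^{-1}$, where $\ell\ge\ell_0/2$ and $|g_n|\le\frac{\ell_0}4|v_n|+2|v_n|^{p-1}$. If $\limsup\|v_n-v\|_p\le\rho$, then $v_n\to v$ in $H^1$.*

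*Proof.* Test with $r_n=v_n-v$, and use $|v_n|\le|v|+|r_n|$. Since $|r_n|\rightharpoonup0$ in $L^2$ and in $L^p$, we get
$$
\|\nabla r_n\|_2^2+\tfrac{\ell_0}4\|r_n\|_2^2\le2^p\|r_n\|_p^p+o(1)\le C\rho^{p-2}\|r_n\|^2+o(1).
$$
For small $\rho$ this gives $r_n\to0$. ∎

Fix $\delta\in(0,R/2)$ so small that
$$
(R-2\delta)^2>2c_0,\qquad K_p\big((R+2\delta)^2-R^2\big)^{\beta/2}\le\rho^p. \tag{4}
$$

**Lemma 3.** *There is $\theta>0$ such that, if $\varepsilon\le\theta$ and $v\in S_1$ satisfies*
$$
\big|\|\nabla v\|_2-R\big|\le2\delta,\qquad |J_\varepsilon(v)-c_0|\le\theta,\qquad |dJ_\varepsilon(v)|\le\theta,
$$
*then:*

*(a) $\big|\|\nabla v\|_2-R\big|<\delta$;*

*(b) the multiplier of $v$ exceeds $\ell_0/2$;*

*(c) $\|v\|_{L^p(\mathbb R^N\setminus B_{1/\theta}(y))}<\rho/2$ for some $y\in\Omega/\varepsilon$.*

*Proof.* Suppose $(\varepsilon_n,v_n)$ is a counterexample for $\theta=1/n$. The multipliers are bounded, so we may assume that they converge to some $\ell\in\mathbb R$. By (3) and (4), $\liminf\|v_n\|_p>0$. Lions' lemma gives translates $w_n=v_n(\cdot+y_n)\rightharpoonup w\ne0$.

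Since $\partial\Omega$ is smooth or empty, the characteristic functions of $\Omega/\varepsilon_n-y_n$ converge a.e. to $\chi_D$, where $D$ is empty, a half-space, or $\mathbb R^N$. Adding a fixed vector to $y_n$, we may assume $0\in\partial D$ in the half-space case. By (2),
$$
-\Delta w+\ell w=\chi_Dw_+^{p-1}.
$$

Put $P=\int_Dw_+^p$. Test the equation with $w$. Test it also with $\xi(x/r)\,x\cdot\nabla w$, where $\xi$ is a cutoff equal to $1$ near $0$, and let $r\to\infty$. No boundary term appears, because $x$ is tangent to $\partial D$. We obtain the Nehari and Pohozaev identities
$$
\|\nabla w\|_2^2+\ell\|w\|_2^2=P,\qquad \tfrac{N-2}2\|\nabla w\|_2^2+\tfrac N2\ell\|w\|_2^2=\tfrac NpP,
$$
or equivalently
$$
\|\nabla w\|_2^2=\frac\beta pP,\qquad \ell\|w\|_2^2=\Big(\frac p\beta-1\Big)\|\nabla w\|_2^2. \tag{5}
$$
Since $0<\|w\|_2\le1$, we have $P\le K_p\|\nabla w\|_2^\beta$. So (5) gives $\|\nabla w\|_2\ge R$, and then $\ell\ge\ell_0$.

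It follows that
$$
\limsup\|\nabla(w_n-w)\|_2^2\le(R+2\delta)^2-R^2,\qquad \limsup\|w_n-w\|_2\le1 .
$$
By Gagliardo–Nirenberg and (4), Lemma 2 applies, so $w_n\to w$ in $H^1$. Now (3) and (5) give $c_0=(\frac12-\frac1\beta)\|\nabla w\|_2^2$, that is, $\|\nabla w\|_2=R$.

Thus (a) and (b) hold for large $n$. Since $P>0$, the set $D$ is nonempty, so some fixed point $x_*$ lies in $\Omega/\varepsilon_n-y_n$ for all large $n$. By strong convergence, (c) holds for large $n$ with $y=y_n+x_*$. This is a contradiction. ∎

### Conclusion of the proof

Fix $\kappa>0$ with
$$
\kappa<\min\{\theta,\ \delta\theta/4,\ c_0/2\},\qquad \max\{k(R/2),k(2R)\}<c_0-2\kappa .
$$
By scaling and density, there is $0\le w\in C_c^\infty$ with $\|w\|_2=\|\nabla w\|_2=1$ and with $\|w\|_p^p$ as close to $K_p$ as we like. Consider the path
$$
\gamma(t)=t^{N/2}w(t\,\cdot)\in S_1,\qquad R/2\le t\le2R.
$$
It satisfies $\|\nabla\gamma(t)\|_2=t$ and $\|\gamma(t)\|_p^p=t^\beta\|w\|_p^p$, and its supports lie in $\Omega/\varepsilon$ for small $\varepsilon$. By (3), we can fix $w$ so that, for all small $\varepsilon\le\theta$,
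$$
J_\varepsilon(\gamma(t))\le k(t)+\kappa,\qquad J_\varepsilon\ge c_0-\kappa\ \text{ on }\{v\in S_1:\|\nabla v\|_2=R\}.
$$

Fix such an $\varepsilon$. Apply Lemma 1 with $O=\{\|\nabla v\|_2<R\}$, $a=c_0-\kappa$, $b=1/n\le\theta/2$ and $T=n$. The resulting curve satisfies
$$
|J_\varepsilon(z)-c_0|\le\kappa,\qquad \int_0^n\big(|dJ_\varepsilon(z)|-1/n\big)_+\,dt\le2\kappa .
$$
This curve stays in the shell $\big|\|\nabla z\|_2-R\big|\le2\delta$. Otherwise, being $1$-Lipschitz and ending on $\partial O$, it would spend time at least $\delta$ in the region $\delta\le\big|\|\nabla z\|_2-R\big|\le2\delta$. There $|dJ_\varepsilon|>\theta$ by Lemma 3(a), so the integral would be at least $\delta\theta/2>2\kappa$.

We thus obtain points $v_n$ in the shell with $|J_\varepsilon(v_n)-c_0|\le\kappa$ and $|dJ_\varepsilon(v_n)|\to0$. By Lemma 3(b), their multipliers converge to some $\ell\ge\ell_0/2$.

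The centres in Lemma 3(c) may be assumed bounded. This is automatic if $\Omega$ is bounded. If $\Omega=\mathbb R^N$, we translate $v_n$ by elements of $\varepsilon^{-1}\mathbb Z^N$; this is the only use of periodicity. So $\|v_n\|_{L^p(\mathbb R^N\setminus B)}\le\rho/2$ for a fixed ball $B$.

Let $v$ be the weak limit. Rellich's theorem gives $\limsup\|v_n-v\|_p\le\rho$, so $v_n\to v$ by Lemma 2. Hence $v\in S_1$ is a critical point with multiplier $\ell\ge\ell_0/2$ and energy at least $c_0/2$.

Finally, $|g_\varepsilon(x,t)|\le\frac{\ell_0}4|t|$ for $t<0$. Testing the equation with $\min\{v,0\}$ therefore gives $v\ge0$, and so $v>0$. ∎

## 4. Every mass: proof of Theorem B

Extend $f$ to be odd, and fix $\mu>0$. Constants may depend on $\mu$.

By (A3) and (A5), $|F(t)|\le C(|t|^{q_3}+|t|^p)$. Since $\beta_{q_3},\beta>2$, (1) gives $\alpha>0$ such that
$$
Q/4\le E\le Q\qquad\text{on }S_\mu\cap\{Q\le\alpha\}.
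$$
As $\sigma_0=0$, we can choose $0\le w_0\in S_\mu$ with $Q(w_0)<\alpha/4$.

Let $\Gamma$ be the set of paths in $S_\mu$ from $w_0$ to $\{E<0\}$. It is nonempty, because $S_\mu$ is path connected and, by (A3), $E\to-\infty$ along mass-preserving dilations of a test function that concentrate at a point of $\Omega$. Every path in $\Gamma$ crosses $\{Q=\alpha\}$, so
$$
c:=\inf_{\gamma\in\Gamma}\max_\gamma E\ge\alpha/4>E(w_0).
$$

Let the *well* $W$ be the connected component of $\{u\in S_\mu:E(u)<c\}$ that contains $w_0$. It is open and path connected, and $E=c$ on $\partial W$. By the definition of $c$,
$$
0\le E<c\quad\text{on }W. \tag{6}
$$

### The well is bounded

**Proposition 4.** *$W$ is bounded in $H^1$.*

The idea is that, by (6), no descending path from a point of $W$ can lower the energy by more than $c$. We apply this to paths that move mass from one place to another.

*Proof.* By density, it suffices to bound $u\in W\cap C_c^\infty$. All constants below are independent of $u$. Put
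$$
A=\int_\Omega|u|^p,\qquad m=\int_\Omega u^2 .
$$
Since $E(u)<c$, we have $\|u\|^2\le C(1+A)$. So it suffices to bound $A$, and we may assume $A\ge1$.

**Step 1: a Poincaré inequality.** *For every Lipschitz $\phi:\mathbb R^N\to[0,1]$,*
$$
\int_\Omega|u|^p(\phi-\bar\phi)^2\le C+C\int u^2|\nabla\phi|^2,\qquad\text{where }\ \bar\phi=\frac1\mu\int u^2\phi. \tag{7}
$$

Put $\zeta=\phi-\bar\phi$. For $|t|\le\frac12$ let $u_t=u\sqrt{1+t\zeta}\in S_\mu$ and $e(t)=E(u_t)$. We have
$$
|\nabla u_t|^2=(1+t\zeta)|\nabla u|^2+t\,u\nabla u\cdot\nabla\zeta+\frac{t^2u^2|\nabla\zeta|^2}{4(1+t\zeta)},
$$
and $\int Vu_t^2$ is affine in $t$. Hence
$$
4e''(t)=\int\frac{u^2|\nabla\zeta|^2}{(1+t\zeta)^3}-\int_\Omega\frac{\zeta^2}{(1+t\zeta)^2}\big(f'(u_t)u_t^2-f(u_t)u_t\big).
$$
By (A1), (A3) and (A4), $f'(s)s^2-f(s)s\ge c_1|s|^p-Cs^2$ with $c_1>0$. Therefore $e''\le-M$ on $[-\frac12,\frac12]$, where
$$
M=c_2\int_\Omega|u|^p\zeta^2-2\int u^2|\nabla\zeta|^2-C,\qquad c_2>0.
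$$

Suppose $M>0$. On a half of the interval where $te'(0)\le0$, we have $e(t)\le e(0)-Mt^2/2<c$. So $u_t$ stays in $W$ there, and (6) at the endpoint gives $0\le c-M/8$. In all cases $M\le8c$, which proves (7).

**Step 2: $m\to0$ if $A\to\infty$.**

For each $i$, apply (7) to a fixed Lipschitz function that agrees on $\Omega$ with a nonconstant affine function of $x_i$. Summing over $i$ gives a point $y\in\mathbb R^N$ with
$$
\int_\Omega|u|^p|x-y|^2\le C.
$$
Next apply (7) to $\phi=\min\{1,|x-y|\}$. This gives
$$
A\bar\phi^{\,2}\le2\int_\Omega|u|^p\phi^2+2\int_\Omega|u|^p(\phi-\bar\phi)^2\le C.
$$
For $0<r\le1$, Chebyshev's and Hölder's inequalities now yield
$$
m\le\int_{\Omega\cap B_r(y)}u^2+\frac{\mu\bar\phi}r\le C(Ar^\beta)^{2/p}+C(Ar^2)^{-1/2}.
$$
Take $r=A^{-2/(\beta+2)}$. Since $\beta>2$, both terms tend to $0$ as $A\to\infty$.

**Step 3: $A$ is bounded.**

Let $d=\operatorname{dist}(\cdot,\Omega)$ and $s=\sqrt{m/A}>0$. We first prove the Hardy-type bound
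$$
I:=\int\frac{u^2}{(d+s)^2}\le CA. \tag{8}
$$
Fix a smooth compactly supported vector field $X$ equal to twice the outer unit normal on $\partial\Omega$. Then $X\cdot\nabla d\ge1$ on $\{0<d<d_0\}$ for some $d_0>0$. Hence, almost everywhere,
$$
\frac1{(d+s)^2}\le\frac{X\cdot\nabla d}{(d+s)^2}+\frac{\chi_\Omega}{s^2}+C.
$$
Multiply by $u^2$ and integrate by parts:
$$
I\le\int\frac{\operatorname{div}(u^2X)}{d+s}+\frac m{s^2}+C\le C\|u\|\sqrt I+A+C.
$$
Since $\|u\|^2\le CA$, this proves (8).

For $0<\tau<1$ take $\phi=\big(s/(d+s)\big)^\tau$. Then $\phi=1$ on $\Omega$ and $|\nabla\phi|\le\tau/(d+s)$. So (7) and (8) give
$$
(1-\bar\phi)^2\le C/A+C\tau^2,
$$
with $C$ independent of $\tau$. By Jensen's inequality and (8),
$$
\bar\phi\le(s^2I/\mu)^{\tau/2}\le(Cm)^{\tau/2}.
$$
If $A\to\infty$ along a sequence, then $\bar\phi\to0$ by Step 2, and so $1\le C\tau^2$. This is false for small $\tau$. ∎

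### A convergent Palais–Smale sequence

Choose $\gamma_n\in\Gamma$ with $\max_{\gamma_n}E\le c+n^{-2}$. Replacing $\gamma_n$ by $|\gamma_n|$, we may assume that it consists of nonnegative functions.

Apply Lemma 1 with $O=W$, $a=c$, $\kappa=n^{-2}$ and $b=T=1/n$. The curve starts at some $u_n\ge0$ with $E(u_n)\to c$, and it contains a point $z_n$ with $|dE(z_n)|\le2/n$. The whole curve lies within distance $1/n$ of $u_n$ and of $\partial W$. By Proposition 4, both sequences are bounded.

So $u_n$ and $z_n$ have a common weak limit $u\ge0$, and the multipliers of $z_n$ converge to some $\lambda$. Since $\Omega$ is bounded, $\chi_\Omega f(z_n)\to\chi_\Omega f(u)$ in $H^{-1}$. Hence
$$
(L+\lambda)u=\chi_\Omega f(u),\qquad (L+\lambda)(u_n-u)\to0\ \text{ in }H^{-1}. \tag{9}
$$

**Claim 1: $u\ne0$.**

Suppose $u=0$. Then $Q(u_n)\to2c$, and testing (9) with $u_n$ gives $\lambda=-2c/\mu<0$.

Since $\sigma_0=0$, there is an open ball $B\supset[0,1]^N$ on which the first Dirichlet eigenvalue $\Lambda$ of $L$ satisfies $\Lambda+\lambda<0$. Let $\varphi$ be a positive eigenfunction, extended by zero. As $\partial_\nu\varphi\le0$ on $\partial B$, Green's formula gives
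$$
\langle L\varphi,w\rangle\le\Lambda\int\varphi w\qquad\text{for }0\le w\in H^1.
$$
By periodicity, the same holds for $\varphi_j=\varphi(\cdot-j)$, $j\in\mathbb Z^N$.

Put $a_{nj}=\int u_n\varphi_j\ge0$ and $\Phi_n=\sum_ja_{nj}\varphi_j$. The supports of the $\varphi_j$ have bounded overlap, so $\|\Phi_n\|^2\le C\sum_ja_{nj}^2\le C$. By (9),
$$
o(1)=\langle(L+\lambda)u_n,\Phi_n\rangle\le(\Lambda+\lambda)\sum_ja_{nj}^2 .
$$
Thus $\sum_ja_{nj}^2\to0$.

On the cube $D_j=j+(0,1)^N$ we have $\|u_n\|_{L^1(D_j)}\le Ca_{nj}$. By compactness of $H^1(D_j)\subset L^2(D_j)$, for every $\eta>0$,
$$
\|u_n\|_{L^2(D_j)}^2\le\eta\|u_n\|_{H^1(D_j)}^2+C_\eta\|u_n\|_{L^1(D_j)}^2 .
$$
Summing over $j$ gives $\mu\le C\eta+o(1)$, which is false for small $\eta$. This proves Claim 1. In particular, $u\in C^1$ and $u>0$.

**Claim 2: $\lambda>0$.**

Suppose $\lambda\le0$, and put $v=u/\psi\in L^2$. By (1) and (9),
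$$
\int\psi^2\nabla v\cdot\nabla\zeta\ge0
$$
for every compactly supported Lipschitz $\zeta\ge0$ that vanishes on $\Omega$. Let $r$ be large and put $T_r=B_{2r}\setminus B_r$. Both cutoffs $\xi$ below satisfy $|\nabla\xi|\le C/r$.

First take $\zeta=\xi^2/v$, where $\xi=1$ on $T_r$ and $\xi$ is supported in $B_{3r}\setminus B_{r/2}$. This gives the usual logarithmic estimate
$$
\int_{T_r}\frac{|\nabla v|^2}{v^2}\le C\int|\nabla\xi|^2\le Cr^{N-2}.
$$
Next take $\zeta=\xi\,(v_0-v)_+$, where $v_0=\min_{\overline\Omega}v>0$, $\xi=1$ on $B_r$, and $\xi$ is supported in $B_{2r}$. Using Cauchy–Schwarz and the last estimate, we get
$$
\int_{B_r\cap\{v<v_0\}}|\nabla v|^2\le\frac Cr\int_{T_r}|\nabla v|\le Cr^{N/2-2}\|v\|_{L^2(T_r)}.
$$
Since $N\le4$, the right side tends to $0$ as $r\to\infty$. So $\min\{v,v_0\}$ is constant, and hence $v\ge v_0$ everywhere. This contradicts $v\in L^2$ and proves Claim 2.

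Since $\lambda>0$, (9) implies $u_n\to u$ in $H^1$. Thus $(u,\lambda)$ solves (P), and $E(u)=c$. ∎

## 5. Local minimizers: proof of Theorem C

Extend $f$ to be odd. The set $\mathcal B=\{u\in H^1:\|u\|_2^2\le\mu,\ Q(u)\le8\}$ is bounded in $H^1$. By (A1), (A6) and (1),
$$
\omega(\mu):=\sup_{u\in\mathcal B}\int|F(u)|\to0\qquad\text{as }\mu\to0.
$$
Take $\mu$ so small that $\omega(\mu)<1$. Then $m_\mu\ge-\omega(\mu)$, and
$$
u\in\mathcal B,\ E(u)<0\quad\Longrightarrow\quad Q(u)<2. \tag{10}
$$

**The infimum is negative.** We use the test functions of [HKS], as in [HIJ]. Fix a nonzero $0\le w\in C_c^\infty$, and let $u_t\in S_\mu$ be a positive multiple of $\psi(x)w(tx)$. By (1), $Q(u_t)\le Ct^2$. Also $\|u_t\|_s^s$ is comparable to $t^{\beta_s}$. Since $\beta_{q_5}<2<\beta_{q_6}$, (A8) gives
$$
E(u_t)\le Ct^2+Ct^{\beta_{q_6}}-C^{-1}t^{\beta_{q_5}}<0
$$
for small $t$. Hence $m_\mu<0$, and $m_\mu\to0$ as $\mu\to0$.

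**A scaling inequality.** We claim that
$$
E(u)\ge\frac{m_\mu}\mu\|u\|_2^2\ \text{ on }\mathcal B,\quad\text{with strict inequality if }0<\|u\|_2^2<\mu. \tag{11}
$$
This is clear if $E(u)\ge0$. If $E(u)<0$, put $t_0=\sqrt\mu/\|u\|_2\ge1$. By (A7), $E(tu)\le t^2E(u)<0$ for $1\le t\le t_0$. By (10) and continuity, $Q(tu)$ never reaches $2$ on this interval. So $t_0u\in\mathcal A_\mu$, and $m_\mu\le E(t_0u)\le t_0^2E(u)$. The last inequality is strict if $t_0>1$, which proves (11).

**The infimum is attained.** Let $u_n\ge0$ be a minimizing sequence. It does not tend to $0$ in $L^{q_4}$, since otherwise $\int F(u_n)\to0$ and $m_\mu\ge0$. After integer translations, $u_n\rightharpoonup u\ne0$.

Put $r_n=u_n-u$. Up to $o(1)$, the mass, $Q$ and $E$ of $u_n$ are the sums of those of $u$ and $r_n$; for $E$ this is the Brezis–Lieb lemma. By (10), $u$ and $r_n$ therefore lie in $\mathcal B$ for large $n$. Applying (11) to $r_n$ gives
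$$
m_\mu\ge E(u)+\frac{m_\mu}\mu\big(\mu-\|u\|_2^2\big).
$$
The strict part of (11) now forces $\|u\|_2^2=\mu$. Then $E(u)\le m_\mu<0$, and $u\in\mathcal A_\mu$ by (10).

So $u$ minimizes $E$ on the open subset $\mathcal A_\mu$ of $S_\mu$. By the Lagrange multiplier rule and the maximum principle, it solves (P). ∎

## References

[AW] N. Ackermann, T. Weth, Unstable normalized standing waves for the space periodic NLS, *Anal. PDE* 12 (2019).

[BCJS1] J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities, *Nonlinearity* 36 (2023).

[BCJS2] J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Bounded Palais–Smale sequences with Morse type information for some constrained functionals, *Trans. Amer. Math. Soc.* 377 (2024).

[BJ] J. Byeon, L. Jeanjean, Standing waves for nonlinear Schrödinger equations with a general nonlinearity, *Arch. Ration. Mech. Anal.* 185 (2007).

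[BL] H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983).

[CJ] P. Carrillo, L. Jeanjean, Normalized solutions to mass supercritical Schrödinger equations with radial potentials, arXiv:2603.06390.

[Ea] M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations*, Scottish Academic Press, 1973.

[GP] N. Ghoussoub, D. Preiss, A general mountain pass principle for locating and classifying critical points, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 6 (1989).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HIJ] Z. He, N. Ikoma, C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

[HKS] H.-P. Heinz, T. Küpper, C. A. Stuart, Existence and bifurcation of solutions for nonlinear perturbations of the periodic Schrödinger equation, *J. Differential Equations* 100 (1992).

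[J] L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, *Nonlinear Anal.* 28 (1997).

[Li] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I and II, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[PPVV] B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, *J. Differential Equations* 275 (2021).

**Further credits.** In Section 3, the device of trapping a flow by a gradient bound on a surrounding annular region is borrowed from singular perturbation theory, in particular [BJ], and the dilation path comes from [J]. Section 5 follows the concentration-compactness scheme of [Li].
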